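# A short proof of the large deviation principle for the largest eigenvalue of Wigner matrices without Gaussian tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augeri proved that the largest eigenvalue of a Wigner matrix whose entries have tails like $e^{-at^\alpha}$, $0<\alpha<2$, satisfies a large deviation principle with speed $N^{\alpha/2}$. We give a short proof, using one truncation, one exponential Markov inequality, a Schur complement and a union bound. The only results quoted are Wigner's theorem, the Bai–Yin theorem and Talagrand's inequality. The proof also removes the assumption that the entries have independent real and imaginary parts.

## 1. Introduction

### The theorem

Let $(X_{ij})_{1\le i\le j}$ be independent random variables. The $X_{ii}$ are real and identically distributed. The $X_{ij}$ with $i<j$ are complex and identically distributed, with $\mathbb EX_{12}=0$ and $\mathbb E|X_{12}|^2=1$. Put $X_{ji}=\overline{X_{ij}}$ and
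$$W=W_N=N^{-1/2}(X_{ij})_{1\le i,j\le N}.$$
We make two assumptions.

**(A1)** There are $\alpha\in(0,2)$ and $a,b\in(0,\infty)$ such that
$$\lim_{t\to\infty}t^{-\alpha}\log\mathbb P(|X_{11}|>t)=-b,\qquad \lim_{t\to\infty}t^{-\alpha}\log\mathbb P(|X_{12}|>t)=-a .$$

**(A2)** There are $t_0>0$ and probability measures $\nu_1,\nu_2$ on the unit circle such that, for $j=1,2$, all $t\ge t_0$ and all Borel sets $U$,
$$\mathbb P\big(X_{1j}/|X_{1j}|\in U,\ |X_{1j}|\ge t\big)=\nu_j(U)\,\mathbb P(|X_{1j}|\ge t).$$

Let $q_1(z)=b|z|^\alpha$ if $z=0$ or $z/|z|\in\operatorname{supp}\nu_1$, and let $q_1(z)=\infty$ otherwise. Define $q_2$ in the same way from $a$ and $\nu_2$. For a Hermitian matrix $A$ of any size, write $\lambda(A)$ for its largest eigenvalue and define its *cost*
$$I(A)=\sum_i q_1(A_{ii})+\sum_{i<j}q_2(A_{ij}).$$
Set
$$c=\inf\{I(A):\lambda(A)=1\},$$
where the infimum is over Hermitian matrices of all sizes. Finally, let $\sigma$ be the semicircle law on $[-2,2]$, and let
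$$G(x)=\int\frac{\sigma(dy)}{x-y}=\frac{x-\sqrt{x^2-4}}2\qquad(x>2).$$

**Theorem.** *Assume (A1) and (A2). Then $0<c<\infty$, and $\lambda(W_N)$ satisfies the large deviation principle (LDP) with speed $N^{\alpha/2}$ and good rate function*
$$J(x)=\begin{cases}c\,G(x)^{-\alpha},&x>2,\\ 0,&x=2,\\ \infty,&x<2.\end{cases}$$
*That is, for all open $O\subset\mathbb R$ and closed $F\subset\mathbb R$,*
$$\liminf_{N\to\infty}N^{-\alpha/2}\log\mathbb P(\lambda(W)\in O)\ge-\inf_OJ,$$
$$\limsup_{N\to\infty}N^{-\alpha/2}\log\mathbb P(\lambda(W)\in F)\le-\inf_FJ .$$

### Previous results

Bordenave and Caputo [5] introduced this model and proved an LDP for its empirical spectral measure.

The theorem above is due to Augeri [1], under the additional assumption that $\Re X_{12}$ and $\Im X_{12}$ are independent. It is Theorem 1.3 there, and the formula for $c$ is in Theorem 7.4.

In [2], Augeri gave a second proof for the special case in which the real coordinates of the matrix are independent with densities proportional to $e^{-\gamma|x|^\alpha}$. That proof rests on sharp inf-convolution inequalities for these densities, together with concentration and chaining. I know of no other proof.

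### What is new

The main contribution is the proof. We cut the entries once, writing $W=H+S$, where $S$ keeps the entries with $|X_{ij}|>(\log N)^{2/\alpha}$. We then apply Markov's inequality to the total cost $I(S)$.

This one estimate gives the sharp constant in the upper bound. It also confines $S$ to a set that has an $\varepsilon$-net of polynomial size. A union bound over such a net costs nothing at speed $N^{\alpha/2}$, so the dependence between $H$ and $S$ does not matter. The only spectral information then needed is convergence in probability when a fixed $k\times k$ block is added to $W$.

| Steps in [1] | Replacement here |
|---|---|
| Four-part decomposition with a tail estimate for each part; LDP for sparse matrices modulo permutations | One Markov inequality (Lemma 3) |
| Coupling to make small and large entries independent | A union bound (Lemmas 4 and 5) |
| Isotropic law; concentration of the resolvent; stability of the zeros of a determinant | A Schur complement and a variance bound (Lemma 2) |
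| The LDP of [5] for the left tail; exponential tightness; two rounds of exponential approximation | Not needed, as all closed sets are treated at once |

The statement is also more general. We do not assume that $\Re X_{12}$ and $\Im X_{12}$ are independent. Together with (A1) and (A2), that assumption forces $X_{12}$ to be real or purely imaginary (Remark 1). The same proof also covers the matrices of [2] (Remark 2).

Several ideas are borrowed.

- The principle that a few large entries cause the deviation, the polylogarithmic cutoff, and the use of exponential moments of $|X_{ij}|^\alpha$ come from [5, 1].
- Approximating the perturbed eigenvalue uniformly over an $\ell^\alpha$ ball is the viewpoint of [2].
- Lemma 2 is a case of the well-known outlier formula [9, 6]. We prove it in full by the standard block argument.
- Lemma 4 uses the thresholding argument usually attributed to Stechkin.

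## 2. Preliminaries

We quote three classical results. The first two apply because the entries have finite moments of all orders.

**Wigner's theorem** [3, Theorem 2.5]. The empirical spectral measure of $W_N$ converges weakly to $\sigma$, almost surely.

**The Bai–Yin theorem** ([7, 4]; see [3, Theorem 5.1]). $\lambda(W_N)\to2$ almost surely.

**Talagrand's inequality** ([10]; in this form, [8, Corollary 4]). Let $Y_1,\dots,Y_n$ be independent random variables, each real or complex, with $|Y_i|\le K$. Let $f$ be real-valued, convex and $\ell$-Lipschitz for the Euclidean norm, and let $m$ be a median of $f(Y)$. Then for $t>0$,
$$\mathbb P(|f(Y)-m|\ge t)\le4\exp\Big(-\frac{t^2}{16K^2\ell^2}\Big).$$

### A single entry

Assumptions (A1) and (A2) enter only through the following lemma.

**Lemma 1.** *There is $\kappa>0$ such that the following hold for $(\xi,q)=(X_{11},q_1)$ and for $(\xi,q)=(X_{12},q_2)$.*

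*(i) For $t>0$ and $z\in\mathbb C$, we have $q(tz)=t^\alpha q(z)$ and $q(z)\ge2\kappa|z|^\alpha$. Also $q(0)=0$, and $q$ is finite at some point of the unit circle.*

*(ii) $\mathbb E\big[e^{sq(\xi)};\,|\xi|\ge t_0\big]<\infty$ for $0<s<1$.*

*(iii) $\liminf_{t\to\infty}t^{-\alpha}\log\mathbb P(|\xi/t-z|<\delta)\ge-q(z)$ for all $z\in\mathbb C$ and $\delta>0$.*

*Proof.* Part (i) holds with $2\kappa=\min(a,b)$. For the rest we treat $\xi=X_{12}$, the other case being identical.

By (A2), $q(\xi)=a|\xi|^\alpha$ almost surely on $\{|\xi|\ge t_0\}$. By (A1), $\mathbb P(a|\xi|^\alpha>u)=e^{-u+o(u)}$. This gives (ii).

Part (iii) is trivial if $z=0$ or $q(z)=\infty$. Otherwise, take an open arc $U$ around $z/|z|$. Then $\nu_2(U)>0$. If $U$ is short enough, (A2) and (A1) give, for large $t$,
$$\mathbb P(|\xi/t-z|<\delta)\ \ge\ \nu_2(U)\,\mathbb P\big(t|z|<|\xi|\le t(|z|+\delta/2)\big)=e^{-(a|z|^\alpha+o(1))t^\alpha}.\qquad\square$$

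### The rate function

Write $\mathcal H_k$ for the space of $k\times k$ Hermitian matrices, and $\|A\|=(\sum_{i,j}|A_{ij}|^2)^{1/2}$. The function $\lambda$ is convex and 1-Lipschitz for this norm. Define
$$\rho(\theta)=\begin{cases}\theta+1/\theta,&\theta\ge1,\\2,&\theta\le1,\end{cases}\qquad\qquad\Lambda(A)=\rho(\lambda(A)).$$
Both $\rho$ and $\Lambda$ are 1-Lipschitz. For $x>2$, the unique solution of $\rho(\theta)=x$ is
$$\theta_x=1/G(x)=x-G(x).$$

By Lemma 1(i), and since $\alpha<2$,
$$I(A)\ \ge\ \kappa\sum_{i,j}|A_{ij}|^\alpha\ \ge\ \kappa\|A\|^\alpha. \tag{1}$$
Hence $c\ge\kappa>0$. Choose $\omega$ with $|\omega|=1$ and $q_2(\omega)<\infty$. The matrix $\left(\begin{smallmatrix}0&\omega\\ \bar\omega&0\end{smallmatrix}\right)$ shows that $c<\infty$.

For $r\ge0$, the level set $\{J\le r\}$ is the compact interval $[2,\rho((r/c)^{1/\alpha})]$. So $J$ is a good rate function. Moreover,
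$$J(x)=\inf\{I(A):\Lambda(A)=x\}\qquad\text{for all }x\in\mathbb R. \tag{2}$$
Indeed, for $x<2$ the set is empty, and for $x=2$ we may take $A=0$. For $x>2$ the constraint reads $\lambda(A)=\theta_x$, so the infimum is $c\,\theta_x^\alpha$ by homogeneity.

## 3. A fixed perturbation, and the lower bound

Let $A\in\mathcal H_k$ and let $T\subset\{1,\dots,N\}$ have $k$ elements. Write $A_T$ for the $N\times N$ matrix whose $T\times T$ block is $A$ and whose other entries vanish. Additional zero eigenvalues do not change $\Lambda$, so $\Lambda(A_T)=\Lambda(A)$.

**Lemma 2.** *Fix $A\in\mathcal H_k$ and $\varepsilon>0$. As $N\to\infty$,*
$$\max_{|T|=k}\ \mathbb P\big(|\lambda(W+A_T)-\Lambda(A)|>\varepsilon\big)\to0 .$$

*Proof.* For each $N$, fix a set $T$ attaining the maximum. Limits of random quantities in this proof are in probability.

List the indices in $T$ first, keeping the order within $T$ and within its complement. Then
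$$W+A_T=\begin{pmatrix}A+C&B^*\\B&D\end{pmatrix}.$$
Here $C\to0$, and $D$ has the law of $\sqrt{1-k/N}\;W_{N-k}$. The entries of $\sqrt N B$ are independent of each other and of $D$. Each has the law of $X_{12}$ or of $\overline{X_{12}}$.

Fix $x>x'>2$. The event $\Omega=\{\lambda(D)\le x'\}$ has probability tending to 1, by the Bai–Yin theorem. Let $R=(x-D)^{-1}$ on $\Omega$, and $R=0$ elsewhere. Then $\operatorname{tr}R^2\le N/(x-x')^2$. Wigner's theorem, applied to the bounded continuous function $y\mapsto1/(x-\min(y,x'))$, gives
$$N^{-1}\operatorname{tr}R\to G(x).$$

If $u$ and $v$ are two different columns of $\sqrt NB$, then
$$\mathbb E\big[\,|u^*Rv|^2\mid D\,\big]=\operatorname{tr}R^2,\qquad \mathbb E\big[\,|u^*Ru-\operatorname{tr}R|^2\mid D\,\big]\le2\,\mathbb E|X_{12}|^4\,\operatorname{tr}R^2 .$$
The second bound holds because, given $D$, the terms $R_{ii}(|u_i|^2-1)$ and $2\Re(R_{ij}\bar u_iu_j)$, $i<j$, are centred and uncorrelated. So each entry of the $k\times k$ matrix $B^*RB-(N^{-1}\operatorname{tr}R)\,\mathrm{Id}$ has second moment $O(1/N)$. Hence $B^*RB\to G(x)\,\mathrm{Id}$, and
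$$\lambda(A+C+B^*RB)\ \to\ \lambda(A)+G(x)=x+\lambda(A)-\theta_x .$$

On $\Omega$ the block $x-D$ is positive definite. So $x-(W+A_T)$ is positive definite exactly when its Schur complement $x-A-C-B^*RB$ is. In other words, on $\Omega$,
$$\lambda(W+A_T)<x\iff\lambda(A+C+B^*RB)<x .$$
Therefore, for every $x>2$,
$$\mathbb P\big(\lambda(W+A_T)<x\big)\to\begin{cases}1&\text{if }\lambda(A)<\theta_x,\text{ that is, if }\Lambda(A)<x,\\0&\text{if }\lambda(A)>\theta_x,\text{ that is, if }\Lambda(A)>x.\end{cases}$$
Together with $\lambda(W+A_T)\ge\lambda(D)\to2$, this proves the lemma. $\square$

**Proof of the lower bound.** Let $O$ be open, and let $A\in\mathcal H_k$ satisfy $\Lambda(A)\in O$. Choose $\varepsilon>0$ with $(\Lambda(A)-2\varepsilon,\Lambda(A)+2\varepsilon)\subset O$.

Let $C$ be the upper left $k\times k$ corner of $W$, and let $W'$ be $W$ with this corner replaced by $A$. Since $C\to0$ in probability, Lemma 2 gives $\lambda(W')\to\Lambda(A)$ in probability. Also, $W'$ is independent of $C$, and $|\lambda(W)-\lambda(W')|\le\|C-A\|$. Hence
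$$\mathbb P(\lambda(W)\in O)\ \ge\ \mathbb P\big(|\lambda(W')-\Lambda(A)|<\varepsilon\big)\prod_{1\le i\le j\le k}\mathbb P\Big(\Big|\frac{X_{ij}}{\sqrt N}-A_{ij}\Big|<\frac\varepsilon k\Big).$$
The first factor tends to 1. Lemma 1(iii) with $t=\sqrt N$ now gives
$$\liminf_{N\to\infty}N^{-\alpha/2}\log\mathbb P(\lambda(W)\in O)\ge-I(A).$$
Take the supremum over $A$ and use (2). $\square$

## 4. The upper bound

Let $K=(\log N)^{2/\alpha}$, and write $W=H+S$ with
$$H_{ij}=W_{ij}\mathbf 1_{\{|X_{ij}|\le K\}},\qquad S_{ij}=W_{ij}\mathbf 1_{\{|X_{ij}|>K\}}.$$
We first bound the cost of $S$.

**Lemma 3.** *We have $\mathbb P(S\ne0)\to0$, and for every $r>0$,*
$$\limsup_{N\to\infty}N^{-\alpha/2}\log\mathbb P(I(S)>r)\le-r .$$

*Proof.* Fix $0<s<s'<1$. For both pairs $(\xi,q)$ of Lemma 1, parts (i) and (ii) give, once $K\ge t_0$,
$$\mathbb E\big[e^{sq(\xi)};|\xi|>K\big]\le e^{-2\kappa(s'-s)(\log N)^2}\,\mathbb E\big[e^{s'q(\xi)};|\xi|\ge t_0\big]=o(N^{-2}).$$
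In particular $\mathbb P(|\xi|>K)=o(N^{-2})$, so $\mathbb P(S\neq0)\to0$.

By homogeneity, $N^{\alpha/2}I(S)=I(\sqrt N S)$. This is a sum of at most $N^2$ independent terms, each equal to $q(\xi)$ if the corresponding entry $\xi$ has $|\xi|>K$, and to 0 otherwise. Thus
$$\mathbb E\,e^{sN^{\alpha/2}I(S)}\le\big(1+o(N^{-2})\big)^{N^2}=1+o(1).$$
Markov's inequality gives $\mathbb P(I(S)>r)\le(1+o(1))e^{-srN^{\alpha/2}}$. Let $s\uparrow1$. $\square$

Next, the matrices of bounded cost have a net of polynomial size.

**Lemma 4.** *For $r,\varepsilon>0$ there are an integer $k$ and a finite set $\mathcal A\subset\mathcal H_k$ with the following property. For every $N\ge k$ and every $M\in\mathcal H_N$ with $I(M)\le r$, there are $A\in\mathcal A$ and a $k$-element set $T$ such that $\|M-A_T\|\le\varepsilon$.*

*Proof.* Put $L=r/\kappa$. Since $\alpha<2$, we can choose $\delta>0$ with $L\delta^{2-\alpha}\le\varepsilon^2/4$. Let $k=\lceil L\delta^{-\alpha}\rceil$, and let $\mathcal A$ be a finite $\varepsilon/2$-net of the ball of radius $L^{1/\alpha}$ in $\mathcal H_k$.

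If $I(M)\le r$, then $\sum_{i,j}|M_{ij}|^\alpha\le L$ by (1). Let $M'$ be obtained from $M$ by setting to zero all entries of modulus at most $\delta$. Then
$$\|M-M'\|^2\le\delta^{2-\alpha}L\le\varepsilon^2/4 .$$
The Hermitian matrix $M'$ has at most $k$ nonzero entries, hence at most $k$ nonzero rows. So $M'=A'_T$ for some $k$-element set $T$ and some $A'\in\mathcal H_k$. By (1), $\|A'\|\le\|M\|\le L^{1/\alpha}$. Take $A\in\mathcal A$ within $\varepsilon/2$ of $A'$. $\square$

A union bound over this net shows that $\lambda(W)$ is close to $\Lambda(S)$.

**Lemma 5.** *For all $r,\varepsilon>0$,*
$$\lim_{N\to\infty}N^{-\alpha/2}\log\mathbb P\big(I(S)\le r,\ |\lambda(W)-\Lambda(S)|>4\varepsilon\big)=-\infty .$$

*Proof.* Take $k$ and $\mathcal A$ from Lemma 4. If $\|S-A_T\|\le\varepsilon$, then
$$|\lambda(W)-\lambda(H+A_T)|\le\varepsilon\qquad\text{and}\qquad|\Lambda(S)-\Lambda(A)|\le\varepsilon .$$
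So the probability in the statement is at most
$$\sum_{A\in\mathcal A}\ \sum_{|T|=k}\mathbb P\big(|\lambda(H+A_T)-\Lambda(A)|>2\varepsilon\big). \tag{3}$$

By Lemma 3, $H=W$ with probability tending to 1. Lemma 2 then shows that for all large $N$, and all pairs $(A,T)$ in (3),
$$\mathbb P\big(|\lambda(H+A_T)-\Lambda(A)|>\varepsilon\big)<\tfrac12 .$$
Hence every median of $\lambda(H+A_T)$ is within $\varepsilon$ of $\Lambda(A)$.

Now $\lambda(H+A_T)$ is a convex, $\sqrt{2/N}$-Lipschitz function of the independent variables $X_{ij}\mathbf 1_{\{|X_{ij}|\le K\}}$, $i\le j\le N$. By Talagrand's inequality, (3) is at most
$$4\,|\mathcal A|\,N^k\exp\Big(-\frac{\varepsilon^2N}{32(\log N)^{4/\alpha}}\Big).$$
Since $\alpha/2<1$, and $k$ and $\mathcal A$ do not depend on $N$, the lemma follows. $\square$

**Proof of the upper bound.** Let $F$ be closed. We may assume that $F$ is nonempty and $\inf_FJ>0$. Fix $0<r<\inf_FJ$. The compact set $\{J\le r\}$ is disjoint from $F$, so its distance from $F$ exceeds $4\varepsilon$ for some $\varepsilon>0$.

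If $I(S)\le r$, then $\Lambda(S)\in\{J\le r\}$ by (2). Hence
$$\mathbb P(\lambda(W)\in F)\le\mathbb P(I(S)>r)+\mathbb P\big(I(S)\le r,\ |\lambda(W)-\Lambda(S)|>4\varepsilon\big).$$
Lemmas 3 and 5 give
$$\limsup_{N\to\infty}N^{-\alpha/2}\log\mathbb P(\lambda(W)\in F)\le-r .$$
Let $r\uparrow\inf_FJ$. This completes the proof of the theorem. $\blacksquare$

## 5. Remarks

These remarks are not used in the proof.

**Remark 1 (the assumption we removed).** Suppose that (A1) and (A2) hold, and that $X_{12}=\xi_1+i\xi_2$ with $\xi_1,\xi_2$ real and independent. Then one of $\xi_1,\xi_2$ vanishes almost surely.

To see this, suppose that $\omega=\omega_1+i\omega_2\in\operatorname{supp}\nu_2$ with $\omega_1\omega_2\neq0$. By independence, and since $|\xi_j|\le|X_{12}|$,
$$\mathbb P(|X_{12}/t-\omega|<\delta)\le\prod_{j=1}^2\mathbb P\big(|X_{12}|>t(|\omega_j|-\delta)\big).$$
Apply Lemma 1(iii) and (A1), and let $\delta\to0$. This gives $|\omega_1|^\alpha+|\omega_2|^\alpha\le1$, which is false for $\alpha<2$.

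So $\nu_2$ is supported on $\{\pm1,\pm i\}$. By (A2), $\xi_1\xi_2=0$ almost surely on $\{|X_{12}|\ge t_0\}$. One of the two variables is unbounded, say $\xi_1$. Then $\mathbb P(|\xi_1|\ge t_0)\,\mathbb P(\xi_2\ne0)=0$ forces $\xi_2=0$ almost surely.

The theorem proved here allows, for example, entries with a Weibull modulus and an independent uniform phase.

**Remark 2 (the matrices of [2]).** The proof works for any pair $q_1,q_2$ for which the conclusions of Lemma 1 hold. In [2], $X_{11}$ and $X_{12}$ have densities proportional to $e^{-q_1}$ and $e^{-q_2}$, where
$$q_1(x)=b|x|^\alpha,\qquad q_2(z)=a_1|\Re z|^\alpha+a_2|\Im z|^\alpha .$$
For a real entry, set $q=\infty$ off the real line. Then (i) is clear, (ii) holds because $e^{-(1-s)q}$ is integrable, and (iii) follows from the homogeneity of $q$ and its continuity on its domain. So the largest-eigenvalue theorem of [2] follows from the same proof.

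**Remark 3 (the constant).** As in [1, Theorem 7.4], $c$ depends on $\alpha,a,b$ and on the supports of $\nu_1,\nu_2$. For example, let $\alpha\le1$. Bounding the quadratic form of $A$ term by term gives
$$\lambda(A)\le\sum_i(A_{ii})_++\sum_{i<j}|A_{ij}| .$$
By subadditivity of $t\mapsto t^\alpha$, we get $c\ge\min(a,b)$, and $c\ge a$ if $1\notin\operatorname{supp}\nu_1$. The matrices $(1)$ and $\left(\begin{smallmatrix}0&\omega\\ \bar\omega&0\end{smallmatrix}\right)$ then show that $c=\min(a,b)$ if $1\in\operatorname{supp}\nu_1$, and $c=a$ otherwise.

Evaluating $c$ for $1<\alpha<2$ is a separate deterministic problem, studied in [1, Section 8]. It is not part of the theorem, and we do not revisit it.
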